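# A SHORT PROOF OF THE POINTWISE LIMIT THEOREM FOR LEAST SQUARES DECONVOLUTION OF A CONCAVE DISTRIBUTION FUNCTION

Claude

*Autonomous unpublished manuscript*

We study the least squares (LS) estimator of a concave distribution function when the observations contain additive noise with a decreasing density on $(0,\infty)$. Jongbloed and van der Meulen (2009) found the joint limit distribution of this estimator and its derivative at a fixed point. We give a short proof of their theorem, in which two deterministic inequalities are used to compare the rescaled estimator directly with its limit. No preliminary rate of convergence, tightness argument for the estimator or uniqueness theorem for the limit is needed. The proof puts no condition on the tail of the distribution, and it requires less smoothness of the noise density.

**1. Introduction.** Suppose that we observe $Z_i=X_i+\varepsilon_i$, $i=1,\ldots,n$, where all $X_i$ and $\varepsilon_i$ are independent. The $X_i$ have an unknown concave distribution function $F_0$ on $[0,\infty)$, and the $\varepsilon_i$ have a known bounded decreasing density $k$ on $[0,\infty)$. The observations then have density

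$$g_0(z)=\int_{[0,z]}k(z-x)\,dF_0(x). \tag{1}$$

The aim is to estimate the convex survival function $s_0=1-F_0$.

Jongbloed and van der Meulen (2009) introduced an LS estimator $\tilde s_n$ for this problem, related to the isotonic inverse estimator of van Es, Jongbloed and van Zuijlen (1998). Their Theorem 6.1 says that, at a point $x_0$ of positive curvature, $\tilde s_n(x_0)$ and $\tilde s_n'(x_0)$ converge at the rates $n^{-2/5}$ and $n^{-1/5}$. The limit law is expressed through the "invelope" of integrated Brownian motion plus $t^4$, constructed in Groeneboom, Jongbloed and Wellner (2001a).

Their proof follows the scheme of Groeneboom, Jongbloed and Wellner (2001b). After consistency has been shown, the distance between successive bend points is bounded by empirical process methods, using a test function of Mammen (1991). From this one derives a rate for the estimator at some nearby point, then locally uniform rates for the estimator and its derivative, and then tightness of two integration constants. Finally, weak limits of a vector of localized processes are extracted and identified through the uniqueness of the invelope. Later work, such as Ghosal and Sen (2016) on regression and Deng, Han and Sen (2020) on confidence intervals, builds on the same scheme.

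In this paper we take a more direct route. After rescaling, the estimator is exactly the second derivative of an invelope, for a process close to the limiting one. We show that an invelope exceeds its process by at most a multiple of $(1+|t|)^{4/3}$. An energy inequality shows that invelopes of nearby processes have nearby second derivatives, provided their difference grows more slowly than $|t|^{3/2}$. Since $4/3<3/2$, the theorem follows. Apart from textbook results, we only use that the limit in the statement exists.

Several ingredients are known. The facts in Section 2 and the decomposition of the noise in the Appendix are essentially those of Jongbloed and van der Meulen (2009), and we reprove them. Testing optimality with piecewise linear functions, as in Section 3, is familiar from Mammen (1991) and Dümbgen, Freitag and Jongbloed (2004). The cubic interpolation formula between bend points is used by Groeneboom, Jongbloed and Wellner (2001a, 2001b). Balabdaoui and Wellner (2007a) use Hermite interpolation systematically to bound the distance between bend points, and Balabdaoui and Wellner (2007b) use splines to bound the distance between an invelope and its process. Our energy inequality is a Caccioppoli inequality, a standard tool for fourth-order equations [see, e.g., Mayboroda and Maz'ya (2006)]. It applies because an invelope solves a biharmonic obstacle problem [see, e.g., Aleksanyan (2016)]. What appears to be new is that the two estimates together can replace the rate, tightness and identification steps.

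Section 2 defines and characterizes the estimator. Section 3 shows that it has bend points near $x_0$, which is the only global step. The two inequalities are proved in Section 4 and the limit theorem in Section 5. The Appendix treats the localized noise. Throughout, $\|f\|_M=\sup_{|t|\le M}|f(t)|$, and $C$ denotes a constant that may change from line to line but does not depend on $n$ or $M$.

**2. The least squares estimator: definition and properties.** We work under the following condition.

ASSUMPTION 2.1. There is a bounded function $\kappa\ge0$ such that $k(x)=\int_x^\infty\kappa(y)\,dy$ for $x\ge0$.

Jongbloed and van der Meulen (2009) require $\kappa$ to be Lipschitz. This is stronger, since an integrable Lipschitz function is bounded.

By (1), $g_0$ is bounded by $k(0)$ and continuous on $(0,\infty)$. Concavity of $F_0$ gives

$$g_0(z)\ge F_0'(z+)\int_0^zk(y)\,dy>0\qquad\text{if } z>0\text{ and } s_0(z)>0. \tag{2}$$

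2.1. *Definition.* The estimator is built from a reciprocal kernel $p$. All kernels are taken to vanish on $(-\infty,0)$.

LEMMA 2.2. *The equation $(p*k)(x)=x$, $x\ge0$, has the solution*

$$p(x)=\frac1{k(0)}+\int_0^x\ell(y)\,dy,\qquad x\ge0,$$

*with $\ell$ nonnegative and locally bounded. Up to null sets, this is the only locally integrable solution. Moreover, $p(x)\le C(1+x)$.*

PROOF. Put $q=\kappa/k(0)$. Since $q^{*j}(x)\le\|q\|_\infty^jx^{j-1}/(j-1)!$, the function $r=\sum_{j\ge1}q^{*j}$ is locally bounded. Let $\mathbf 1$ be the indicator of $[0,\infty)$ and $\delta_0$ the unit mass at zero. Then

$$k=k(0)\,\mathbf 1*(\delta_0-q)\quad\text{and}\quad(\delta_0-q)*(\delta_0+r)=\delta_0 .$$

Hence $p*k=\mathbf 1*\mathbf 1$ is equivalent to $k(0)p=\mathbf 1*(\delta_0+r)$ a.e., and we take $\ell=r/k(0)$. As $p$ is increasing, $x+1=(p*k)(x+1)\ge p(x)\int_0^1k(y)\,dy$. □

Let $\mathcal Z_n=\{Z_1,\ldots,Z_n\}$, let $\mathbb G_n$ be the empirical distribution function, and let $G_0$ be the distribution function of $g_0$. Define

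$$U_n(x)=x-(p*d\mathbb G_n)(x)=x-\frac{\mathbb G_n(x)}{k(0)}-\int_0^x\!\!\int\ell(y-z)\,d\mathbb G_n(z)\,dy, \tag{3}$$

and define $U_0$ in the same way from $G_0$. Because $(p*k*dF_0)(x)=\int_0^xF_0$, we have $U_0(x)=\int_0^xs_0$. Also,

$$|U_n(x)-U_0(x)|=\Big|\int_{[0,x]}(\mathbb G_n-G_0)(x-y)\,dp(y)\Big|\le\epsilon_n(1+x), \tag{4}$$

where $\epsilon_n=C\|\mathbb G_n-G_0\|_\infty\to0$ almost surely.

Let $\mathcal S_n$ be the convex hull of the functions $s_\theta(x)=(1-x/\theta)_+$, $\theta\in\mathcal Z_n$. It consists of the convex, decreasing, piecewise linear functions that equal one at zero, vanish from $\max_iZ_i$ on, and have kinks only in $\mathcal Z_n$. The LS estimator $\tilde s_n$ is the minimizer over $\mathcal S_n$ of

$$Q_n(s)=\frac12\int_0^\infty s(x)^2\,dx-\int_0^\infty s(x)\,dU_n(x).$$

It exists and is unique by compactness and strict convexity. Write $\tilde s_n=\sum_{\theta\in\mathcal Z_n}\alpha_\theta s_\theta$. Then $T_n=\{\theta:\alpha_\theta>0\}$ is the set of bend points of $\tilde s_n$.

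2.2. *Characterization.* Only the necessary conditions for a minimum will be used.

LEMMA 2.3. *There is a number $\lambda_n$ such that the function*

$$D_n(x)=\int_0^x\Big(\int_0^y\tilde s_n(u)\,du-U_n(y)\Big)dy-\lambda_nx \tag{5}$$

*is nonnegative on $\mathcal Z_n$ and zero on $T_n\cup\{0\}$.*

PROOF. Put $d\nu_n=\tilde s_n\,dx-dU_n$ and $\lambda_n=\int\tilde s_n\,d\nu_n$. By Fubini's theorem,

$$D_n(\theta)/\theta=\int(s_\theta-\tilde s_n)\,d\nu_n .$$

For $\theta\in\mathcal Z_n$ this is the derivative of $Q_n$ at $\tilde s_n$ in a feasible direction, so it is nonnegative. Weighted by $\alpha_\theta$, these derivatives sum to zero. Hence those with $\alpha_\theta>0$ vanish. □

**3. Existence of bend points.** For $0\le a<z<b$, the *tent* on $(a,z,b)$ is the function $\phi$ that equals one at $z$, vanishes outside $(a,b)$, and is linear on $[a,z]$ and $[z,b]$. Integration by parts gives

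$$\int\phi\,(\tilde s_n-s_0)\,dx=\frac{D_n(a)-D_n(z)}{z-a}+\frac{D_n(b)-D_n(z)}{b-z}+\int\phi\,d(U_n-U_0). \tag{6}$$

By (4) and $\int|\phi'|=2$, the last term is at most $2\epsilon_n(1+b)$ in absolute value.

LEMMA 3.1. *Let $0<u<v$. Suppose that $s_0$ is strictly convex on $[u,v]$ and that $s_0(v)>0$. Then, almost surely, $T_n$ meets $(u,v)$ for all large $n$.*

PROOF. Fix an outcome for which $\epsilon_n\to0$. By (2), the observations become dense in $[0,b]$ whenever $s_0(b)>0$. We first show that

$$\eta_n:=\max_{\tau\in T_n}\big(s_0(\tau)-\tilde s_n(\tau)\big)_+\to0. \tag{7}$$

If not, there are $\eta>0$ and, along a subsequence, $\tau_n\in T_n$ with $\tilde s_n(\tau_n)\le s_0(\tau_n)-2\eta$. Since $s_0(\tau_n)\ge2\eta$, the $\tau_n$ are bounded, and we may assume that $\tau_n\to\tau$. Choose $b>\tau$ with $s_0(b)>s_0(\tau)-\eta$, so that $s_0(b)>0$. Then choose $a_n<\tau_n<b_n$ in $\mathcal Z_n\cup\{0\}$ with $a_n\to\tau$ and $b_n\to b$.

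By monotonicity, $\tilde s_n-s_0\le\tilde s_n(\tau_n)-s_0(b_n)\le-\eta$ on $[\tau_n,b_n]$ for large $n$. Also $\tilde s_n-s_0\le1$ everywhere. For the tent on $(a_n,\tau_n,b_n)$, both quotients in (6) are nonnegative by Lemma 2.3. Therefore

$$-2\epsilon_n(1+b_n)\le\tfrac12(\tau_n-a_n)-\tfrac12\eta(b_n-\tau_n).$$

In the limit this gives $b\le\tau$, a contradiction. So (7) holds.

Now suppose that $n$ is large and that $T_n$ misses $(u,v)$. The estimator vanishes at its last bend point, so by (7) that point lies beyond $v$. Hence there are consecutive points $a\le u$ and $b\ge v$ of $T_n\cup\{0\}$. On $[a,b]$ the estimator is linear, and at both ends it is at least $s_0-\eta_n$. Thus $\tilde s_n-s_0\ge\psi-\eta_n$ on $[a,b]$, where $\psi$ is the chord of $s_0$ over $[a,b]$ minus $s_0$.

Take an observation $z$ in the middle third of $[u,v]$, and let $\phi$ be the tent on $(a,z,b)$. The chord over $[a,b]$ lies above the chord over $[u,v]$. So $\psi(z)\ge\gamma$ for some $\gamma>0$ depending only on $s_0$, $u$ and $v$. Since $\psi$ is concave, $\psi\ge\gamma\phi$ on $[a,b]$. This time both quotients in (6) are nonpositive. Using $\int\phi^2=(b-a)/3$ and $\int\phi=(b-a)/2$, we get

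$$\frac\gamma3-\frac{\eta_n}2\le2\epsilon_n\frac{1+b}{b-a}\le2\epsilon_n\Big(1+\frac{1+u}{v-u}\Big).$$

This is false for large $n$. □

**4. Two inequalities for invelopes.** This section is deterministic, and its constants are absolute. Let $Y$ be continuous on an open interval $I$. We call $H\in C^2(I)$ an *invelope* of $Y$ on $I$ if

(i) $H\ge Y$;

(ii) $H''$ is convex;

(iii) $H=Y$ on the support of the nonnegative measure $dH'''$.

Given (i) and (ii), condition (iii) is equivalent to $\int(H-Y)\,dH'''=0$. The points in the support of $dH'''$ are called the bend points of $H''$. On an interval without bend points, $H$ is a polynomial of degree at most three.

LEMMA 4.1. *Let $H$ be an invelope of $Y=P+V$ on $I$. Suppose that $P\in C^4(I)$ with $P^{(4)}\ge12$, and that $V$ is locally Lipschitz with $|V'(t)|\le K(1+|t|)$ a.e., where $K\ge1$. Then, at every $t$ that lies between two bend points,*

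$$0\le H(t)-Y(t)\le200K^2(1+|t|)^{4/3}.$$

PROOF. We may assume that $t$ is not a bend point. Let $a<t<b$ be the nearest bend points, and put

$$L=b-a,\qquad\omega=K(1+|t|+L).$$

Then $|V'|\le\omega$ a.e. on a neighborhood of $[a,b]$. The differentiable function $f=H-P$ lies above $V$ and touches it at $a$ and $b$. Hence $|f'(a)|\le\omega$ and $|f'(b)|\le\omega$.

On $[a,b]$ we have $f^{(4)}=-P^{(4)}\le-12$. For $u=a+\theta L$, $0\le\theta\le1$, the cubic Hermite interpolation formula with remainder reads

$$\begin{aligned}f(u)={}&(1-w)f(a)+wf(b)+L\theta(1-\theta)\{(1-\theta)f'(a)-\theta f'(b)\}\\&+\tfrac1{24}f^{(4)}(\xi)(u-a)^2(b-u)^2,\end{aligned}$$

with $w=3\theta^2-2\theta^3\in[0,1]$ and some $\xi\in(a,b)$. Both $f(a)=V(a)$ and $f(b)=V(b)$ are at most $V(u)+L\omega$, and the third term is at most $L\omega/4$. It follows that

$$0\le H(u)-Y(u)\le2L\omega-\tfrac12(u-a)^2(b-u)^2. \tag{8}$$

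At the midpoint, (8) gives $L\le4\omega^{1/3}$. At $u=t$ it then gives $H(t)-Y(t)\le8\omega^{4/3}$. Finally, since $\omega\ge1+|t|$,

$$\omega\le K(1+|t|)+4K\omega^{1/3}\le5K\omega^{1/3}(1+|t|)^{2/3}.$$

Thus $\omega^{4/3}\le25K^2(1+|t|)^{4/3}$. □

LEMMA 4.2. *Let $M\ge2$, and let $H_1$ and $H_2$ be invelopes of $Y_1$ and $Y_2$ on an open interval containing $[-M,M]$. Then*

$$\int_{-1}^1(H_1''-H_2'')^2\le\frac C{M^3}\Big\{\|H_1-H_2\|_M^2+\|Y_1-Y_2\|_M\big(\|H_1\|_M+\|H_2\|_M\big)\Big\}.$$

PROOF. Put $\Delta=H_1-H_2$, $\mu_i=dH_i'''$ and $\chi(t)=(1-t^2/M^2)_+^4$. The function $\chi$ has a Lipschitz third derivative, and

$$|\chi''|\le CM^{-2}\chi^{1/2},\qquad|\chi^{(4)}|\le CM^{-4}. \tag{9}$$

On the support of $\mu_1$ we have $\Delta=Y_1-H_2\le Y_1-Y_2$. In the same way, $-\Delta\le Y_2-Y_1$ on the support of $\mu_2$. Moreover, $\int\chi\,d\mu_i=\int\chi^{(4)}H_i\le CM^{-3}\|H_i\|_M$. Hence

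$$\int\chi\Delta\,d(\mu_1-\mu_2)\le CM^{-3}\|Y_1-Y_2\|_M\big(\|H_1\|_M+\|H_2\|_M\big). \tag{10}$$

We now integrate the left side by parts, using $(\Delta')^2=\frac12(\Delta^2)''-\Delta\Delta''$ in the last step:

$$\begin{aligned}\int\chi\Delta\,d(\mu_1-\mu_2)=\int(\chi\Delta)''\Delta''&=\int\chi(\Delta'')^2+\int\chi''\{\Delta\Delta''-(\Delta')^2\}\\&=\int\chi(\Delta'')^2+2\int\chi''\Delta\Delta''-\frac12\int\chi^{(4)}\Delta^2.\end{aligned}$$

By (9), $2|\chi''\Delta\Delta''|\le\frac12\chi(\Delta'')^2+CM^{-4}\Delta^2$ on $[-M,M]$. So the left side of (10) is at least

$$\frac12\int\chi(\Delta'')^2-CM^{-3}\|\Delta\|_M^2.$$

Since $\chi\ge(3/4)^4$ on $[-1,1]$, the lemma follows. □

**5. Asymptotic distribution of the LS estimator.** Let $W$ be a standard two-sided Brownian motion, and put

$$V(t)=\int_0^tW(u)\,du,\qquad Y(t)=V(t)+t^4.$$

The limit is defined by Theorem 2.1 of Groeneboom, Jongbloed and Wellner (2001a): with probability one, $Y$ has an invelope $H$ on $\mathbb R$, and $H''$ is differentiable at zero. That theorem also asserts uniqueness, which we do not use.

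THEOREM 5.1. *Let Assumption 2.1 hold and let $x_0>0$. If $s_0$ is of class $C^2$ near $x_0$ and $s_0''(x_0)>0$, then*

$$\begin{pmatrix}n^{2/5}c_1\{\tilde s_n(x_0)-s_0(x_0)\}\\ n^{1/5}c_2\{\tilde s_n'(x_0)-s_0'(x_0)\}\end{pmatrix}\xrightarrow{d}\begin{pmatrix}H''(0)\\H'''(0)\end{pmatrix}, \tag{11}$$

*where*

$$c_1=\Big(\frac{24k(0)^4}{g_0(x_0)^2s_0''(x_0)}\Big)^{1/5},\qquad c_2=\Big(\frac{24}{s_0''(x_0)}\Big)^{3/5}\Big(\frac{k(0)^2}{g_0(x_0)}\Big)^{1/5}.$$

PROOF. Since $s_0''(x_0)>0$, we have $s_0(x_0)>0$. Choose $0<\delta\le1/(2k(0))$ so small that $J=[x_0-2\delta,x_0+2\delta]$ lies in $(0,\infty)$ and that, on $J$, $s_0$ is positive and $C^2$ with $s_0''\ge s_0''(x_0)/2$. By (2), $g_0$ is bounded away from zero on $J$. Put

$$c=\frac{s_0''(x_0)}{24},\qquad h=\Big(\frac{g_0(x_0)}{nc^2k(0)^2}\Big)^{1/5},\qquad I_n=(-\delta/h,\delta/h). \tag{12}$$

Then $1/(ch^2)=n^{2/5}c_1$ and $1/(ch)=n^{1/5}c_2$.

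*Step 1: the rescaled estimator.* Define the local noise by

$$W_n(t)=\frac{(U_n-U_0)(x_0+ht)-(U_n-U_0)(x_0)}{ch^3},\qquad t\in I_n, \tag{13}$$

with $W_n=0$ outside $I_n$, and let $V_n(t)=\int_0^tW_n$. Define the local drift $P_n$ on $I_n$ by $P_n(0)=P_n'(0)=0$ and

$$P_n''(t)=\frac{s_0(x_0+ht)-s_0(x_0)-hts_0'(x_0)}{ch^2}.$$

Then $P_n^{(4)}(t)=s_0''(x_0+ht)/c\ge12$, and $P_n(t)\to t^4$ uniformly on compact sets. Now set

$$H_n(t)=P_n(t)+V_n(t)+\frac{D_n(x_0+ht)}{ch^4},\qquad t\in I_n.$$

By (5) and (13), the terms containing $U_n(x_0+ht)$ cancel in $H_n'$. So $H_n$ is $C^2$, with

$$H_n''(t)=\frac{\tilde s_n(x_0+ht)-s_0(x_0)-hts_0'(x_0)}{ch^2}.$$

This function is convex, and its bend points are the $t\in I_n$ with $x_0+ht\in T_n$. Almost surely $x_0\notin\mathcal Z_n$, and the left side of (11) equals $(H_n''(0),H_n'''(0))$.

*Step 2: $H_n$ is an invelope.* Divide $J$ into equal cells of length between $n^{-4/5}/4$ and $n^{-4/5}/2$. Let $A_n$ be the event that every cell contains an observation and that $T_n$ meets both $(x_0-\delta,x_0-\delta/2)$ and $(x_0+\delta/2,x_0+\delta)$. There are $O(n^{4/5})$ cells, each empty with probability at most $\exp(-n^{1/5}/C)$. Together with Lemma 3.1, this shows that $\mathbb P(A_n)\to1$. From now on we work on $A_n$, with $n$ large.

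Let $\bar D_n$ be the linear interpolant of $D_n$ between consecutive observations. By Lemma 2.3, $\bar D_n\ge0$ and $\bar D_n=0$ on $T_n$. Hence $H_n$ is an invelope on $I_n$ of

$$Y_n(t):=H_n(t)-\frac{\bar D_n(x_0+ht)}{ch^4}=P_n(t)+V_n(t)+\rho_n(t),$$

where $\rho_n(t)=(D_n-\bar D_n)(x_0+ht)/(ch^4)$.

Between consecutive observations in $J$, (3) and (5) show that $D_n'$ is absolutely continuous, with

$$|D_n''(x)|=\Big|\tilde s_n(x)-1+\int\ell(x-z)\,d\mathbb G_n(z)\Big|\le C\quad\text{a.e.}$$

These observations are at most $n^{-4/5}$ apart. So $|D_n-\bar D_n|\le Cn^{-8/5}$ and $|D_n'-\bar D_n'|\le Cn^{-4/5}$ between them, which gives

$$|\rho_n|+|\rho_n'|\le Cn^{-1/5}\le1\qquad\text{a.e. on }I_n. \tag{14}$$

*Step 3: comparison with the limit.* Put

$$K_n=1+\sup_t\frac{|W_n(t)|}{1+|t|},\qquad K=1+\sup_t\frac{|W(t)|}{1+|t|}. \tag{15}$$

Almost surely $K<\infty$. By Lemma A.1, $K_n=O_P(1)$ and $V_n\xrightarrow{d}V$ in $C(\mathbb R)$.

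The assertion (11) involves only the law of each sample. We may therefore place $(W,H)$ and one sample for each $n$ on a common probability space, in such a way that $V_n\to V$ uniformly on compact sets almost surely. To do so, apply Skorokhod's representation theorem to $V_n$ and draw the $n$th sample from its conditional law given $V_n$ [Kallenberg (2002), Theorems 4.30 and 6.10].

Fix $M\ge2$. By (14), $\|Y_n-Y\|_M=o_P(1)$. On $A_n$, for large $n$, every $t\in[-M,M]$ lies between two bend points of $H_n''$. The same holds for $H''$, because a cubic polynomial cannot stay above $Y(t)=t^4+O(t^2)$ on a half-line. Lemma 4.1, applied to $P_n+(V_n+\rho_n)$ and to $t^4+V$, gives

$$\|H_n-Y_n\|_M\le CK_n^2M^{4/3},\qquad\|H-Y\|_M\le CK^2M^{4/3}.$$

Consequently $\|H_n\|_M=O_P(1)$ and $\|H_n-H\|_M\le C(K_n^2+K^2)M^{4/3}+o_P(1)$. Lemma 4.2 now yields

$$\int_{-1}^1(H_n''-H'')^2\le C(K_n^4+K^4)M^{-1/3}+o_P(1).$$

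Since $K_n$ is tight and $M$ is arbitrary, the integral tends to zero in probability.

It remains to pass to the point zero. Every subsequence has a further subsequence along which the integral tends to zero almost surely. Suppose that convex functions $f_n$ converge in $L^2[-1,1]$ to a continuous convex function $f$. Subsequences then converge on a dense set, so $f_n\to f$ everywhere on $(-1,1)$ [Rockafellar (1970), Theorem 10.8]. If $f$ is differentiable at zero, the inequalities

$$\frac{f_n(0)-f_n(-u)}u\le f_n'(0)\le\frac{f_n(u)-f_n(0)}u,\qquad0<u<1,$$

also give $f_n'(0)\to f'(0)$. Taking $f_n=H_n''$ and $f=H''$, we conclude that $(H_n''(0),H_n'''(0))\to(H''(0),H'''(0))$ in probability. This proves (11). □

REMARK 5.2. Only the existence of $H$ has to be taken from the literature. If $H_1$ and $H_2$ are two invelopes of $Y$, Lemmas 4.1 and 4.2 give $\int_{-1}^1(H_1''-H_2'')^2\le CK^4M^{-1/3}$ for every $M\ge2$. Repeating this after translation shows that $H_1-H_2$ is affine. So $H_1''$ and $H_2''$ have the same bend points. Both invelopes equal $Y$ at these points, and hence $H_1=H_2$.

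Next, up to a cubic polynomial, $Y(u+\cdot)$ has the same law as $Y$. By uniqueness, the probability that $H''$ has a kink at $u$ does not depend on $u$. A convex function has at most countably many kinks, so this probability is zero by Fubini's theorem.

REMARK 5.3. The original proof passes through a consistency theorem that assumes $s_0\in L^2[0,\infty)$. Lemma 3.1 takes the place of that theorem and needs no such condition.

## APPENDIX

**The localized noise process.** We keep the assumptions of Theorem 5.1 and the notation (12), (13) and (15). The space $C(\mathbb R)$ carries the topology of uniform convergence on compact sets.

LEMMA A.1. *We have $K_n=O_P(1)$ and $V_n\xrightarrow{d}V$ in $C(\mathbb R)$.*

PROOF. Put $a_n=\{n/(hg_0(x_0))\}^{1/2}$, so that $1/(ch^3)=k(0)a_n$. By (3), $-W_n=B_n+R_n$ on $I_n$, where

$$B_n(t)=a_n\{(\mathbb G_n-G_0)(x_0+ht)-(\mathbb G_n-G_0)(x_0)\},$$

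$$R_n(t)=k(0)a_n\int_{x_0}^{x_0+ht}\!\!\int\ell(y-z)\,d(\mathbb G_n-G_0)(z)\,dy.$$

Let $M\le\delta/h$. The inner integral in $R_n$ is a centered average of $n$ bounded i.i.d. variables, so its expected absolute value is at most $Cn^{-1/2}$. Hence

$$\mathbb E\|R_n\|_M\le CMh^{1/2}\le CM^{1/2}. \tag{16}$$

On either side of $x_0$, the process $|B_n|/a_n$ is distributed as a time change of $|\Gamma_n(u)-u|$, where $\Gamma_n$ is the uniform empirical distribution function. For $|t|\le M$, the time $u$ stays below $u_0=k(0)hM\le1/2$. The process $(\Gamma_n(u)-u)/(1-u)$ is a martingale, so Doob's inequality gives

$$\mathbb E\sup_{u\le u_0}(\Gamma_n(u)-u)^2\le\frac{4u_0}{n(1-u_0)}\le\frac{8u_0}n.$$

Thus $\mathbb E\|B_n\|_M^2\le CM$. Together with (16), this gives $\mathbb E\|W_n\|_M\le CM^{1/2}$. That bound holds for every $M>0$, because $W_n$ vanishes outside $I_n$. Therefore

$$\mathbb EK_n\le1+\sum_{j\ge0}2^{1-j}\,\mathbb E\|W_n\|_{2^j}\le C.$$

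Since $V_n(0)=0$ and $|V_n'(t)|\le K_n(1+|t|)$, the sequence $V_n$ is tight by the Arzelà–Ascoli theorem. For the finite-dimensional distributions, $R_n$ is negligible by the first bound in (16). Let $\psi_t(y)=|t-y|$ for $y$ between $0$ and $t$, and $\psi_t(y)=0$ otherwise. Then $\int_0^tB_n$ is the centered sum of the i.i.d. variables

$$\{nhg_0(x_0)\}^{-1/2}\,\psi_t\big((Z_i-x_0)/h\big),\qquad i=1,\ldots,n,$$

which are uniformly $O(n^{-2/5})$. By continuity of $g_0$ at $x_0$, the covariance of the sums for $s$ and $t$ tends to $\int\psi_s\psi_t$. This is the covariance function of $V(t)=\int\psi_t\,dW$. The Lindeberg theorem and the symmetry of $V$ complete the proof. □

## REFERENCES

ALEKSANYAN, G. (2016). Regularity of the free boundary in the biharmonic obstacle problem. arXiv:1603.06819.

BALABDAOUI, F. and WELLNER, J. A. (2007a). Estimation of a $k$-monotone density: Limit distribution theory and the spline connection. *Ann. Statist.* **35** 2536–2564.

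BALABDAOUI, F. and WELLNER, J. A. (2007b). A Kiefer–Wolfowitz theorem for convex densities. arXiv:math/0701179.

DENG, H., HAN, Q. and SEN, B. (2020). Inference for local parameters in convexity constrained models. arXiv:2006.10264.

DÜMBGEN, L., FREITAG, S. and JONGBLOED, G. (2004). Consistency of concave regression with an application to current-status data. *Math. Methods Statist.* **13** 69–81.

GHOSAL, P. and SEN, B. (2016). On univariate convex regression. arXiv:1608.04167.

GROENEBOOM, P., JONGBLOED, G. and WELLNER, J. A. (2001a). A canonical process for estimation of convex functions: The "invelope" of integrated Brownian motion $+t^4$. *Ann. Statist.* **29** 1620–1652.

GROENEBOOM, P., JONGBLOED, G. and WELLNER, J. A. (2001b). Estimation of a convex function: Characterizations and asymptotic theory. *Ann. Statist.* **29** 1653–1698.

JONGBLOED, G. and VAN DER MEULEN, F. H. (2009). Estimating a concave distribution function from data corrupted with additive noise. *Ann. Statist.* **37** 782–815.

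KALLENBERG, O. (2002). *Foundations of Modern Probability*, 2nd ed. Springer, New York.

MAMMEN, E. (1991). Nonparametric regression under qualitative smoothness assumptions. *Ann. Statist.* **19** 741–759.

MAYBORODA, S. and MAZ'YA, V. (2006). Boundedness of the Hessian of a biharmonic function in a convex domain. arXiv:math/0611058.

ROCKAFELLAR, R. T. (1970). *Convex Analysis*. Princeton Univ. Press.

VAN ES, B., JONGBLOED, G. and VAN ZUIJLEN, M. (1998). Isotonic inverse estimators for nonparametric deconvolution. *Ann. Statist.* **26** 2395–2406.
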